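\documentclass{amsart}
\usepackage{amssymb}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\mce}{\mathcal E}
\newcommand{\tmce}{\tilde{\mathcal E}}
\newcommand{\mcm}{\mathcal M}
\newcommand{\mca}{\mathcal A}
\newcommand{\mcg}{\mathcal G}
\newcommand{\Real}{\mathbb R}
\newcommand{\Complex}{\mathbb C}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\title[Resonance asymptotics on cylinders]{Exceptional couplings and the optimal cutoff in resonance asymptotics on cylinders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $V$ be a nonzero, real, bounded, compactly supported potential on an infinite cylinder. We show that the resonances of $\Delta+gV$ on a sheet with $N$ reversed channels have the maximal linear density for every $g\neq0$, with at most $2N$ exceptions. The exceptions are real, and any $2N$ nonzero real numbers can occur. For one channel we give a sharp criterion which covers complex potentials. We also find the optimal rate at which the counted resonances may approach the continuous spectrum.
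\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the resonances of a Schr\"odinger operator on a cylinder which lie on one sheet of the associated Riemann surface. Christiansen \cite{Ch04} showed that their number has linear asymptotics once a neighbourhood of the continuous spectrum is removed. She found the coefficient on certain sheets, under a nondegeneracy condition. We find it on every sheet and for every real potential, apart from an optimal finite number of coupling constants. We also determine how thin the removed neighbourhood may be.

Let $Y$ be a compact connected Riemannian manifold with $\dim Y\geq1$, and give $X=\Real\times Y$ the product metric. If $\partial Y\ne\emptyset$ we impose Dirichlet or Neumann conditions. The Laplacians $\Delta$ and $\Delta_Y$ are nonnegative. Let $\{\phi_m\}$ be a real orthonormal basis with $\Delta_Y\phi_m=\sigma_m^2\phi_m$, and let $\nu_1^2<\nu_2^2<\cdots$ be the distinct eigenvalues. For $V\in L^\infty_{\rm comp}(X)$, the resolvent $(\Delta+V-z)^{-1}$ continues meromorphically to the Riemann surface of the functions $r_j(z)=(z-\nu_j^2)^{1/2}$ \cite{Me}. Its poles are the resonances.

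A nonphysical sheet is a copy of $\Complex\setminus[\nu_1^2,\infty)$, labelled by the finite nonempty set $\mce=\{j:\Im r_j<0\}$. Put
$$\tmce=\{l:\sigma_l^2=\nu_j^2\text{ for some }j\in\mce\},\qquad N=\#\tmce,$$
and fix $j_0\in\mce$. For a function $\alpha\geq0$, let $n_V(r,\alpha)$ be the number of resonances on this sheet, with multiplicity, for which
$$|r_{j_0}|<r,\qquad \Im r_{j_0}<-\alpha(|r_{j_0}|).$$
We translate $V\neq0$ so that $[-b,b]$ is the smallest interval with $\supp V\subset[-b,b]\times Y$.

Theorem 1.1 of \cite{Ch04} states that for constant $\alpha>0$
\begin{equation}\label{eq:old}
n_V(r,\alpha)=c_{V,\mce}\,r+o(r),\qquad 0\le c_{V,\mce}\leq 4bN/\pi.
\end{equation}
Theorem 1.2 there gives $c_{V,\mce}=4b/\pi$ if $\tmce=\{l\}$ and
\begin{equation}\label{eq:oldcond}
|V(x,y)|\leq C\Big|\int_YV(x,\cdot)\phi_l^2\Big|\quad\text{near }x=\pm b.
\end{equation}
The same paper has a complex potential with $c_{V,\mce}=0$. It is natural to ask whether all real potentials attain the upper bound in \eqref{eq:old}. The answer is no, but the failure is confined to finitely many couplings. Set
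$$\mcg(V,\mce)=\{g\in\Complex\setminus\{0\}:c_{gV,\mce}<4bN/\pi\}.$$

\begin{thm}\label{thm:main}
Fix $Y$ and a nonphysical sheet.
\begin{enumerate}
\item[(i)] For every nonzero $V\in L^\infty_{\rm comp}(X;\Real)$, the set $\mcg(V,\mce)$ consists of at most $2N$ numbers, all real. For every other $g\neq0$ and every constant $\alpha>0$,
$$n_{gV}(r,\alpha)=\frac{4bN}{\pi}\,r+o(r).$$
\item[(ii)] If such a $V$ has one sign near $x=b$ and one sign near $x=-b$, then $\mcg(V,\mce)$ is empty.
\item[(iii)] For any $b>0$, every subset of $\Real\setminus\{0\}$ with at most $2N$ elements equals $\mcg(V,\mce)$ for some real $V$.
\end{enumerate}
\end{thm}

In particular, outside a countable set of real couplings the maximal density is attained on all sheets at once.

Next let $\tmce=\{l\}$, and allow $V$ to be complex. For $s>0$ put
$$q_\pm(s)=\int_YV(\pm(b-s),\cdot)\phi_l^2,\qquad \omega_\pm(s)=\int_0^s\|V(\pm(b-s'),\cdot)\phi_l\|_{L^2(Y)}\,ds',$$
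$$\gamma_\pm=\operatorname*{ess\,lim\,sup}_{s\downarrow0}\ |q_\pm(s)|/\omega_\pm(s)^2.$$

\begin{thm}\label{thm:one}
Fix $Y$ and a sheet with $N=1$.
\begin{enumerate}
\item[(i)] If $V\in L^\infty_{\rm comp}(X;\Complex)$ has $\gamma_+>1$ and $\gamma_->1$, then $c_{V,\mce}=4b/\pi$.
\item[(ii)] For any $b>0$ and $c\in[0,4b/\pi)$ there is a continuous real $V$ with $\gamma_+=\gamma_-=1$ and $c_{V,\mce}=c$. If $c>0$, it can be taken smooth. If $c=0$, it can be taken so that $n_V(r,\alpha)$ is bounded for each constant $\alpha>0$.
\end{enumerate}
\end{thm}

Condition \eqref{eq:oldcond} forces $\gamma_\pm=\infty$, so part (i) contains \cite[Theorem 1.2]{Ch04}. Our last theorem concerns the cutoff.

\begin{thm}\label{thm:cutoff}
\begin{enumerate}
\item[(i)] For real $V$, on any nonphysical sheet, \eqref{eq:old} holds with $\alpha(t)=\epsilon t^{-3}$ for every $\epsilon>0$.
\item[(ii)] Let $Y=[0,\pi]$ with Neumann conditions, and $\mce=\{1\}$. If $\alpha\ge0$ and $t^3\alpha(t)\to0$ as $t\to\infty$, then there is a continuous real $V$ with $c_{V,\mce}=4b/\pi$ and $\limsup_{r\to\infty}n_V(r,\alpha)/r>4b/\pi$.
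\end{enumerate}
\end{thm}

Taking $\alpha=0$ shows that \eqref{eq:old} can fail for the whole sheet. We do not determine $c_{gV,\mce}$ at an exceptional coupling when $N>1$. Half-cylinders are treated in Section \ref{s:half}.

On the line every potential attains the maximal density \cite{Zw,Fr}. N\'ed\'elec \cite{Ne} computed the density for some classes of matrix potentials. In Euclidean space, maximal growth is known outside pluripolar sets of parameters in suitable families; see \cite{Ch05,DV,Cu}. For real potentials on cylinders, \cite{Ch02} proves that $\sum|\Im r_1|/|r_1|^2$, taken over the resonances on a sheet, is finite.

Several of our tools come from earlier work. The reduction to a finite determinant is that of \cite{Fr,Ch04}. Using positivity at negative energies to produce resonances goes back to Lax and Phillips \cite{LP}. The amplitude in Section \ref{s:one} is modelled on Simon's $A$-amplitude \cite{Si}. Resonances near high thresholds which come from bound states of the averaged potential were studied in \cite{Ch23}. The example for Theorem \ref{thm:cutoff}(ii) moves such resonances onto a chosen sheet, by a Feshbach reduction and a golden rule computation.

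\section{Preliminaries and notation}\label{s:prelim}

Write $X_b=[-b,b]\times Y$, $(f,h)=\int fh$ and $\langle f,h\rangle=(f,\bar h)$. For a function $\rho$ on $Y$, let $[\rho]$ be the matrix $(\int_Y\rho\phi_l\phi_m)_{l,m\in\tmce}$.

We put $z=-\tau^2$ with $\Re\tau>0$, and $R_V$ denotes the $L^2$ resolvent $(\Delta+V+\tau^2)^{-1}$. On the $m$th mode $R_0$ has kernel $e^{-\kappa_m|x-x'|}/2\kappa_m$, where $\kappa_m=(\tau^2+\sigma_m^2)^{1/2}$ has positive real part. Since $\kappa_m-\tau=\sigma_m^2/(\kappa_m+\tau)$,
\begin{equation}\label{eq:kappa}
\Re\kappa_m\geq\Re\tau,\qquad|\kappa_m-\tau|\leq\sigma_m^2/|\tau|,\qquad |\kappa_m|^2\geq\dist(z,[0,\infty))\geq|\tau|\Re\tau.
\end{equation}
On our sheet $r_{j_0}=-i\kappa_l$ for some $l\in\tmce$. Hence $|r_{j_0}|-|\tau|\to0$ and $-\Im r_{j_0}/\Re\tau\to1$ as $|\tau|\to\infty$. Bounded parts of a sheet contain finitely many resonances, and we ignore them.

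On $L^2(X_b)$ let
$$T_V=V-VR_VV=(I+VR_0)^{-1}V=V(I+R_0V)^{-1}.$$
Then
\begin{equation}\label{eq:diff}
T_V-T_U=(I+UR_0)^{-1}(V-U)(I+R_0V)^{-1}.
\end{equation}
For $l,m\in\tmce$ and signs $\varsigma,\varsigma'$, set $e_l^\pm=e^{\pm\kappa_lx}\phi_l$ and $M^{\varsigma\varsigma'}_{lm}=(e_l^\varsigma,T_Ve_m^{\varsigma'})$. Let $K=\operatorname{diag}(\kappa_l)_{l\in\tmce}$. The continuation of $R_0$ to our sheet is
$$R_0^\mce=R_0-\sum_{l\in\tmce}(2\kappa_l)^{-1}(e_l^+\otimes e_l^-+e_l^-\otimes e_l^+).$$
Resonances are the points where $I+VR_0^\mce$ is not invertible on $L^2(X_b)$. Factor out $I+VR_0$, as in \cite[Section 3]{Ch04}. Away from the eigenvalues of $\Delta+V$, the resonances are then the zeros, with multiplicity, of
\begin{equation}\label{eq:D}
D(\tau)=\det\left(I-\begin{pmatrix}(2K)^{-1}M^{-+}&(2K)^{-1}M^{--}\\(2K)^{-1}M^{++}&(2K)^{-1}M^{+-}\end{pmatrix}\right).
\end{equation}
We normalize the reflection matrices by $\mcm_\pm=\mcm^V_\pm=e^{-bK}M^{\pm\pm}e^{-bK}$.

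\begin{lemma}\label{l:bounds}
Let $U,V$ be bounded and supported in $X_b$. For $|\tau|\Re\tau$ large, $\mcm_\pm$ and $M^{\pm\mp}$ are bounded. If $U=V$ for $\pm x>b-\epsilon$, then $\mcm_\pm^V-\mcm_\pm^U=O(e^{-2\epsilon\Re\tau})$.
\end{lemma}
\begin{proof}
By \eqref{eq:kappa}, on each mode the kernel of $e^{\mp\tau x}R_0e^{\pm\tau x}$ is bounded by $(|\tau|\Re\tau)^{-1/2}$. A Neumann series shows that $e^{\mp\tau x}(I+R_0V)^{-1}e_l^\pm$ is bounded in $L^2(X_b)$. This gives the first statement, and with \eqref{eq:diff} the second.
\end{proof}

Define
$$\delta_\pm(V)=-\limsup_{\tau\to+\infty}\tau^{-1}\log|\det\mcm^V_\pm(\tau)|\in[0,\infty].$$
By Lemma \ref{l:bounds}, whether $\delta_\pm(V)$ vanishes depends only on $V$ near $x=\pm b$. The reflection $x\mapsto-x$ exchanges $\delta_+$ and $\delta_-$.

We use two facts from complex analysis.

(a) Let $f$ be holomorphic and of exponential type in $\Re\tau\geq\alpha$. Suppose it has no zeros on the boundary line and tends to $1$ along it. Then $f$ has $hr/\pi+o(r)$ zeros with $|\tau|<r$, where $h=\limsup_{\tau\to+\infty}\tau^{-1}\log|f(\tau)|$. This is a case of \cite[Theorem 2.1]{Ch04} and the remark following it; the proof is in \cite{Ch06}.

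(b) If $f$ is bounded and holomorphic in a right half-plane, then $-\limsup\tau^{-1}\log|f(\tau)|$ is the exponent $\delta$ of the factor $e^{-\delta\tau}$ in its canonical factorization \cite[Chapter 1]{dB}. It is therefore additive under products. For the Laplace transform of an exponentially bounded function, it is the infimum of the support, by the Paley--Wiener theorem.

\begin{lemma}\label{l:count}
We have $c_{V,\mce}=4bN/\pi$ if and only if $\delta_+=\delta_-=0$. If $N=1$, then $\pi c_{V,\mce}=\max(0,4b-\delta_+-\delta_-)$.
\end{lemma}
\begin{proof}
By Lemma \ref{l:bounds}, $D=1+O(|\tau|^{-1})$ in each strip $0<\alpha\leq\Re\tau\leq\alpha'$, so such a strip contains finitely many zeros. Also $D$ is of exponential type in $\Re\tau\geq\alpha$, apart from finitely many poles. We cancel these by a rational function tending to $1$. Then (a) gives
$$\pi c_{V,\mce}=\limsup_{\tau\to+\infty}\tau^{-1}\log|D(\tau)|.$$
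Each term in the expansion of \eqref{eq:D} has equally many factors from the two off-diagonal blocks. Hence, as $\tau\to+\infty$,
$$\det(2K)^2D=(-1)^Ne^{4b\tr K}\det\mcm_+\det\mcm_-+O(\tau^{2N}e^{4b(N-1)\tau}).$$
The lemma follows from (b) and $c_{V,\mce}\geq0$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{s:main}

We work at the end $x=b$. Until Lemma \ref{l:wkb}, $V$ is real and $\tau$ is large and positive. Define
$$E\xi=\sum_{l\in\tmce}\xi_le^{\kappa_l(x-b)}\phi_l\quad(\xi\in\Complex^N),\qquad F=R_0^{1/2}VE,$$
and the Hermitian matrices $A=E^*VE$ and $B=F^*F$.

\begin{lemma}\label{l:B}
For every $\epsilon>0$ we have $B\geq e^{-\epsilon\tau}$ when $\tau$ is large.
\end{lemma}
\begin{proof}
A nontrivial finite combination $\varphi$ of the $\phi_l$ vanishes only on a null set. Indeed, at an interior density point of its zero set, $\varphi$ vanishes to infinite order, and so does every $\Delta_Y^p\varphi$. The component of $\varphi$ in each eigenspace then vanishes to infinite order, so it is zero by \cite{Ar}.

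It follows that the functions $V\phi_l$, $l\in\tmce$, are linearly independent on $\{x>b-\epsilon\}$. Choose real test functions $\psi_m$ supported in the interior of this set, with $(V\phi_l,\psi_m)=\delta_{lm}$. Put $\Psi=e^{\tau(b-x)}\sum\xi_m\psi_m$. Then
$$\langle VE\xi,\Psi\rangle=(1+O(\tau^{-1}))|\xi|^2,\qquad\|R_0^{-1/2}\Psi\|^2=\|\nabla\Psi\|^2+\tau^2\|\Psi\|^2\leq C\tau^2e^{2\epsilon\tau}|\xi|^2.$$
By the Cauchy--Schwarz inequality, $\|F\xi\|\geq C^{-1}\tau^{-1}e^{-\epsilon\tau}|\xi|$. Since $\epsilon$ is arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of (i) and (ii)]
For fixed $g\ne0$ we have $R_{gV}=R_0^{1/2}(I+O(\tau^{-2}))R_0^{1/2}$ in operator norm. Since $FB^{-1/2}$ is an isometry,
\begin{align*}
\mcm_+^{gV}&=gA-g^2F^*(I+O(\tau^{-2}))F\\
&=gB^{1/2}\big(S(\tau)-g+O(\tau^{-2})\big)B^{1/2},\qquad S=B^{-1/2}AB^{-1/2}.
\end{align*}
Suppose $\delta_+(gV)>0$. By Lemma \ref{l:B}, the determinant of the middle factor tends to $0$, and hence so does its least singular value. As $S$ is Hermitian,
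\begin{equation}\label{eq:spec}
\dist(g,\operatorname{spec}S(\tau))\to0\quad\text{as }\tau\to+\infty.
\end{equation}
The matrix $S(\tau)$ is independent of $g$ and has $N$ real eigenvalues. So \eqref{eq:spec} holds for at most $N$ values of $g$, all real. The same is true at $x=-b$, and Lemma \ref{l:count} gives (i).

For (ii), suppose that $V\geq0$ for $x>b-\epsilon$; otherwise replace $V$ by $-V$. Then
$$A\geq E^*|V|E-Ce^{-2\epsilon\tau},\qquad B\leq\tau^{-2}\|V\|_\infty E^*|V|E.$$
By Lemma \ref{l:B}, $S\geq\tau^2/\|V\|_\infty-o(1)$, so \eqref{eq:spec} never holds.
\end{proof}

For (iii) we use the depth $s=b-x$ and allow complex $\tau$. We need the leading term of the nonlinear part of $\mcm_+$ when the potential jumps at $s=0$.

\begin{lemma}\label{l:wkb}
Let $U$ vanish for $s<0$ and $s\geq b$. For $s>0$, let it be a combination of finitely many fixed test functions on the interior of $Y$, with coefficients in a bounded subset of $H^3(0,\infty)$. Put $f_l=Ue^{-\kappa_ls}\phi_l$. Then, uniformly in $U$ and for $\Re\tau$ large,
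$$(f_l,R_Uf_m)=\frac{[U(0+,\cdot)^2]_{lm}}{4\tau^3}+O(|\tau|^{-4}),\qquad l,m\in\tmce.$$
\end{lemma}
\begin{proof}
Let $\mathcal L=-\partial_s^2+\Delta_Y-\sigma_m^2+U$, acting separately on $s>0$ and $s<0$. Define functions $a_j(s,y)$, continuous in $s$ and independent of $s$ for $s\le0$, by the following equations for $s>0$:
$$2a_1'=U\phi_m,\quad a_1(0)=0;\qquad 2a_2'=-\mathcal La_1,\quad 2a_2(0)=a_1'(0+);\qquad 2a_3\equiv a_2'(0+).$$
Put $w_m=e^{-\kappa_m|s|}\sum_{j=1}^3\kappa_m^{-j}a_j$. The initial values make $\partial_sw_m$ continuous at $s=0$, so $w_m$ is in the domain of $\Delta$. The equations give
$$(\Delta+U+\tau^2)w_m=f_m+\rho_m,\qquad\rho_m=\kappa_m^{-2}e^{-\kappa_m|s|}\mathcal L(a_2+a_3/\kappa_m).$$
Since $R_U$ is symmetric for the bilinear pairing,
$$(f_l,R_Uf_m)=(f_l,w_m)-(w_l,\rho_m)+(\rho_l,R_U\rho_m).$$
The last term is $O(|\tau|^{-4})$. On each half-line, $a_1$ is locally $H^4$ in $s$ and $a_2$ is locally $H^3$, and both are polynomials for large $|s|$. One integration by parts therefore gives $(w_l,\rho_m)=O(|\tau|^{-4})$.

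Put $\beta_j(s)=\int_YU\phi_la_j$ and $\beta=[U(0+,\cdot)^2]_{lm}$. The $\beta_j$ are bounded in $H^3(0,\infty)$, with $\beta_1(0)=0$, $\beta_1'(0)=\beta/2$ and $\beta_2(0)=\beta/4$. Integration by parts gives
$$(f_l,w_m)=\sum_{j=1}^3\kappa_m^{-j}\int_0^\infty e^{-(\kappa_l+\kappa_m)s}\beta_j\,ds=\frac\beta{8\tau^3}+\frac\beta{8\tau^3}+O(|\tau|^{-4}).\qedhere$$
\end{proof}

\begin{proof}[Proof of (iii)]
Let $g_1,\dots,g_N$ be distinct nonzero reals, and let $\mathcal I\subset\{1,\dots,N\}$. We construct a real $V$, supported in $0\le s<b$ and nonzero at $s=0+$, such that for $g\neq0$
$$\delta_+(gV)>0\iff g\in\{g_i:i\in\mathcal I\}.$$
This suffices. Split the given set into two sets of at most $N$ elements, perform the construction at each end, add the potentials, and apply Lemmas \ref{l:bounds} and \ref{l:count}.

\emph{Step 1: transverse profiles.} Choose interior points $y_1,\dots,y_N$ such that the vectors $p_j=(\phi_l(y_j))_{l\in\tmce}$ form a basis. Choose real test functions $W_j$ in small disjoint neighbourhoods of these points, with $[W_j]=0$ and $\int W_j^2=1$. This is possible because $[W_j]=0$ is a finite set of linear conditions. Put $P_j=[W_j^2]$ and
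$$d_i(t)=\det\Big(\sum_j(t_j-g_i)P_j\Big),\qquad d=(d_1,\dots,d_N).$$
As the neighbourhoods shrink, $P_j\to p_jp_j^T$, and $d_i(t)$ tends to $\det(p_1,\dots,p_N)^2\prod_j(t_j-g_i)$. The limiting map has a nondegenerate zero at $t=(g_1,\dots,g_N)$. So we can fix the $W_j$ and $t^0\in\Real^N$ such that $d(t^0)=0$ and $J=d'(t^0)$ is invertible. Since $\sum P_j>0$, the polynomial $g\mapsto\det\sum(t_j^0-g)P_j$ has degree $N$. Its zeros are thus exactly $g_1,\dots,g_N$.

\emph{Step 2: a family of potentials.} Fix a real $\chi\in C_c^\infty(-b,b)$ equal to $1$ on $[0,b/2]$. Let $\epsilon>0$ be small, and let $v$ lie in the unit ball of $L^2((0,\epsilon);\Complex^N)$, extended by zero. For $s>0$ put
$$q_j(s)=t_j^0s^2+\int_0^s(s-s')^2v_j(s')\,ds',\qquad V_v=\chi(s)\sum_j\big(W_j+q_j(s)W_j^2\big),$$
and put $V_v=0$ for $s<0$. Write $\hat v(\tau)=\int_0^\infty e^{-2\tau s}v(s)\,ds$. Three integrations by parts and \eqref{eq:kappa} give
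$$\int_0^\infty e^{-(\kappa_l+\kappa_m)s}\chi q_j\,ds=\frac{t_j^0+\hat v_j(\tau)}{4\tau^3}+O(|\tau|^{-4}).$$
Now $[V_v(s,\cdot)]=\chi\sum q_jP_j$ and $[V_v(0+,\cdot)^2]=\sum P_j$. By Lemma \ref{l:wkb}, for fixed $g\neq0$ and large $\Re\tau$,
\begin{equation}\label{eq:pencil}
4\tau^3g^{-1}\mcm_+^{gV_v}(\tau)=\sum_j\big(t_j^0+\hat v_j(\tau)-g\big)P_j+O(|\tau|^{-1}),
\end{equation}
uniformly in $v$ and $\epsilon$. In particular $\delta_+(gV_v)=0$ unless $g$ is one of the $g_i$.

\emph{Step 3: the choice of $v$.} Let $\Phi_i(v,\tau)$ be the determinant of \eqref{eq:pencil} at $g=g_i$. Since $|\hat v|\leq\epsilon^{1/2}$,
$$|\Phi-J\hat v|\leq C(\epsilon^{1/2}|\hat v|+|\tau|^{-1}).$$
So $\Phi-J\hat v$ has norm $O(\epsilon^{1/2})$ in the Hardy space $H^2(\Re\tau>1/\epsilon)$. By the Paley--Wiener theorem it equals $\widehat{\psi(v)}$, where
$$\|e^{-2s/\epsilon}\psi(v)\|_{L^2(0,\infty)}\leq C\epsilon^{1/2}.$$
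The map $v\mapsto\Phi-J\hat v$ is bounded into $H^2$ and holomorphic for each $\tau$, so it is holomorphic. Thus $v\mapsto\psi(v)|_{(0,\epsilon)}$ is a holomorphic map of the unit ball into $L^2(0,\epsilon)$, bounded by $C\epsilon^{1/2}$. It is real for real $v$. By Cauchy's estimates, its Lipschitz constant on the ball of radius $1/2$ is $O(\epsilon^{1/2})$.

Let $\theta_i=0$ for $i\in\mathcal I$, and $\theta_i=1$ otherwise. For small $\epsilon$, the contraction principle gives a real $v$ with $Jv+\psi(v)=\theta$ on $(0,\epsilon)$. Then
$$\Phi_i(v,\tau)=\frac{\theta_i}{2\tau}+O(e^{-2\epsilon\tau}),\qquad\tau\to+\infty.$$
Hence $\delta_+(g_iV_v)>0$ exactly when $i\in\mathcal I$.
\end{proof}

\section{Determining $c_{V,\mce}$ for one channel, and counterexamples}\label{s:one}

Let $\tmce=\{l\}$. We drop the subscript from $\phi_l,\sigma_l,\kappa_l,q_+,\omega_+$, and write $V(s)$ for multiplication by $V(b-s,\cdot)$ on $L^2(Y)$. Note that $\omega(s)>0$ for $s>0$, because $\phi\neq0$ almost everywhere.

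\begin{lemma}\label{l:amp}
For $\Re\kappa$ large, $\mcm_+=\int_0^\infty e^{-2\kappa t}\mca(t)\,dt$, where $\mca=q+\sum_{n\geq2}\mca_n$. Here $\mca_n(t)$ is continuous in $t$, is $n$-linear in $V$, depends only on $V(s)$ for $s\leq t$, and satisfies
\begin{equation}\label{eq:An}
|\mca_n(t)|\leq\omega(t)^2e^{2\sigma t}\,\frac{(\|V\|_\infty\,t\min(t,2b))^{n-2}}{(n-2)!}.
\end{equation}
Moreover $\delta_+=2\inf\supp\mca$.
\end{lemma}
\begin{proof}
We use the classical Laplace transform
$$\int_d^\infty e^{-\kappa t}J_0\big(\sqrt{\lambda(t^2-d^2)}\big)\,dt=\frac{e^{-d\sqrt{\kappa^2+\lambda}}}{\sqrt{\kappa^2+\lambda}}.$$
With $d=|s-s'|$ and $t=d+2p$, it shows that the operator-valued kernel of $R_0$ is
$$\int_0^\infty e^{-\kappa(d+2p)}\mathcal J(p,d)\,dp,\qquad\mathcal J(p,d)=J_0\Big(2\sqrt{p(p+d)(\Delta_Y-\sigma^2)}\Big).$$
The operator $\mathcal J$ is strongly continuous. Since $\Delta_Y-\sigma^2\geq-\sigma^2$, we have $\|\mathcal J(p,d)\|\leq e^{\sigma(d+2p)}$.

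Insert this in the series $T_V=\sum_{n\ge1}(-VR_0)^{n-1}V$. For $s_1,\dots,s_n>0$ put
$$d_i=|s_i-s_{i+1}|,\qquad\ell=\tfrac12\Big(s_1+\sum d_i+s_n\Big)\geq\max s_i.$$
The first term gives $q$. The $n$th gives
$$\mca_n(t)=(-1)^{n-1}\int_{\ell<t}\int\big(V(s_1)\phi,\ \mathcal J(p_1,d_1)V(s_2)\cdots\mathcal J(p_{n-1},d_{n-1})V(s_n)\phi\big)\,dp\,ds.$$
The inner integral is over the simplex $p_i\geq0$, $\sum p_i=t-\ell$, of measure $(t-\ell)^{n-2}/(n-2)!$. The norms of the operators $\mathcal J$ have product at most $e^{2\sigma t}$. This gives \eqref{eq:An}, which justifies the summation. Continuity follows from dominated convergence, and the last assertion from fact (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:one}]
If $\delta_+>0$, then $\mca=0$ near $t=0$. By \eqref{eq:An}, $|q(t)|\leq(1+O(t))\omega(t)^2$ almost everywhere there, so $\gamma_+\leq1$. The same holds at the other end, and Lemma \ref{l:count} gives (i).

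For (ii), put $a=b-\pi c/4\in(0,b]$. Choose a real test function $W$ on $Y$ with $\int W\phi^2=0$ and $\|W\phi\|=1$. For real $\theta,q\in C[0,b]$, consider $V(s)=\theta(s)W+q(s)$. By Lemma \ref{l:amp}, the map $(\theta,q)\mapsto\mca|_{[0,b]}\in C[0,b]$ is analytic, with linear part $q$. So for small $\theta$ and $\beta$ the equation $\mca=\beta$ on $[0,b]$ has a unique small solution $q$, which depends analytically on $(\theta,\beta)$.

Take small $\theta,\beta\in C^\infty(\Real)$ which vanish for $s\leq0$ and $s\leq a$ respectively, and are positive elsewhere. Then $q(0)=0$, and we extend $q$ by zero to $s<0$. Translating $V$ by $h\geq0$ multiplies $\mcm_+$ by $e^{-2\kappa h}$, and so translates $\mca$. By uniqueness, $q(\cdot-h)$ is the solution for the data $\theta(\cdot-h)$, $\beta(\cdot-h)$. These data depend smoothly on $h$. Hence $h\mapsto q(b-h)$ is smooth, that is, $q\in C^\infty((-\infty,b])$.

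If $a<b$, multiply $V$ by a smooth cutoff equal to $1$ on $[0,(a+b)/2]$ and to $0$ near $s=b$. Then extend $V$ evenly in $x$. It is smooth and $\delta_\pm=2a$, so $c_{V,\mce}=c$ by Lemma \ref{l:count}.

If $a=b$, extend $V$ evenly without a cutoff. It is continuous, and $\mca=0$ on $(0,b)$. So $M^{\pm\pm}$ is bounded for large $\Re\tau$, and $D=1+O(|\tau|^{-1})$ in every half-plane $\Re\tau\geq\alpha>0$. Such a half-plane contains finitely many resonances.

It remains to compute $\gamma_\pm$. For small $t$ we have $q=-\sum_{n\ge2}\mca_n$, so $|q|\leq2\omega^2$. Put $\Theta(t)=\int_0^t\theta$. Then
$$\Theta\leq\omega\leq\Theta+\int_0^t|q|\leq\Theta+2t\omega^2.$$
Thus $\omega\sim\Theta$ and $\int_0^t|q|=o(\Theta)$ as $t\to0$. For $n=2$ we have $\ell=\max(s_1,s_2)$, and $\mathcal J\to I$ strongly as $t\to0$. Hence $-\mca_2\sim\Theta^2$. The remaining terms are $O(t^2\omega^2)$, so $q/\omega^2\to1$.
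\end{proof}

We note that $\gamma_+=\infty$ whenever $\|V(s)\phi\|^2\leq C|q(s)|$ near $s=0$. Otherwise $\omega'\leq C\omega$ there, which forces $\omega=0$. This covers \eqref{eq:oldcond}. It also covers real potentials for which each $V(x,\cdot)$ has one sign, however that sign varies with $x$.

\section{Proof of Theorem \ref{thm:cutoff}}\label{s:cutoff}

Here $V$ is real and $k=i\tau$, so that $z=k^2$ and $\Im k>0$. Let $\Omega=\{|\zeta|<3,\ \Im\zeta>0\}$, and let $\|\cdot\|_2$ be the Hilbert--Schmidt norm.

\begin{lemma}\label{l:herglotz}
Let $a$ and $h$ be holomorphic on $\Omega$, with values in the bounded and the trace class operators respectively. Suppose that $\|a\|\leq1$, $\Im h\geq0$ and $\|h(i)\|\leq1/4$. Then the zeros $\zeta_n$ of $\det(I+ah)$ with $|\zeta_n|\leq2$ satisfy
$$\sum\Im\zeta_n\leq C\big(\tr\Im h(i)+\|h(i)\|_2^2\big),$$
with an absolute constant $C$.
\end{lemma}
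\begin{proof}
The operator $H=(I-ih)^{-1}$ exists and has norm at most $1$. Put $w=hH$ and $S=(a+i)w$. Then $I+ah=(I+S)(I-ih)$, and
$$\Im w=H^*(\Im h+h^*h)H\geq w^*w.$$
So $\|S\|_2^2\leq4\tr\Im w$. Since $\log|\det(I+S)|\leq\Re\tr S+\frac12\|S\|_2^2$, the function
$$u=\log|\det(I+S)|-\Re\tr S-2\tr\Im w$$
is nonpositive. Its last two terms are harmonic. At $\zeta=i$ we have $\|S\|\leq1/2$, so
$$-u(i)\leq\|S(i)\|_2^2+2\tr\Im w(i)\leq6\big(\tr\Im h(i)+\|h(i)\|_2^2\big).$$
By the Riesz decomposition, $\sum G_\Omega(i,\zeta_n)\leq-u(i)$, where $G_\Omega$ is the Green function. Finally, $G_\Omega(i,\zeta)\geq C^{-1}\Im\zeta$ for $|\zeta|\leq2$.
\end{proof}

\begin{lemma}\label{l:widths}
The zeros $k_n$ of $D$ with $L\leq\Re k_n\leq2L$ and $0<\Im k_n\leq1$ satisfy $\sum\Im k_n=o(L^{-2})$ as $L\to\infty$.
\end{lemma}
\begin{proof}
Let $\Pi$ be the projection onto the modes with $\sigma_m>L/2$. Fix an integer $k_0\in[L,2L]$ and write $k=k_0+\zeta$. On $L^2(X_b)$, the operator $R'=R_0(I-\Pi)$ continues holomorphically to $|\zeta|<5$, with norm $O(L^{-1})$. So does the difference $T'-V$, where $T'=(I+VR')^{-1}V$.

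For $\zeta\in\Omega$ we have $T_V=T'-T'R_0\Pi T_V=T'-T_V\Pi R_0T'$. Combining these with $R_V=R_0-R_0T_VR_0$ gives $T_V=T'-T'\Pi R_V\Pi T'$. Hence
\begin{equation}\label{eq:fesh}
M^{\varsigma\varsigma'}_{lm}=(e_l^\varsigma,T'e_m^{\varsigma'})-(f_l^\varsigma,R_Vf_m^{\varsigma'}),\qquad f_l^\pm=\Pi T'e_l^\pm.
\end{equation}
The functions $f_l^\pm$ are holomorphic in $|\zeta|<5$, and in $L^2(X)$
\begin{equation}\label{eq:f}
f_l^\pm=e^{\mp ik_0x}\,\Pi(e^{\mp i\zeta x}V\phi_l)+O(L^{-1}).
\end{equation}

Expand each of these $2N$ functions as $\sum_p(\zeta/4)^pf_p$. Let $Z:\ell^2\to L^2(X)$ have all the $f_p$ and $\bar f_p$ as its columns. By Parseval's identity on $|\zeta|=4$, we have $\|Z\|_2\leq C$. The last terms of \eqref{eq:fesh} form a matrix $a_1Z^*R_VZa_2$, with $a_1$ and $a_2$ holomorphic and uniformly bounded in $\Omega$. The first terms are bounded, and $K^{-1}=O(L^{-1})$. Therefore $D$ is a nonvanishing function times $\det(I+ah)$, where
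$$h=C_1L^{-1}Z^*R_VZ,\qquad \|a\|\le1,$$
for a suitable constant $C_1>0$. As $V$ is real, $\Im h\geq0$.

At $\zeta=i$ we have $\Im z=2k_0$ and $\|R_V\|\leq1/(2k_0)$. Using $R_V=(I-R_VV)R_0$, we get
$$\|h(i)\|_2^2=O(L^{-4}),\qquad\tr\Im h(i)\leq C\|R_VZ\|_2^2\leq C\|R_0Z\|_2^2.$$
By Lemma \ref{l:herglotz}, it remains to show that $\sum_{k_0}\|R_0Z\|_2^2=o(L^{-2})$, with $R_0$ evaluated at $z=(k_0+i)^2$.

Note that $\|R_0\bar f\|=\|R_0f\|$. By Parseval's identity again, it suffices to bound $\sum_{k_0}\|R_0f_l^\pm\|^2$ uniformly for $|\zeta|=4$. The error in \eqref{eq:f} contributes $O(L^{-3})$. The function $\varphi=\Pi(e^{\mp i\zeta x}V\phi_l)$ is independent of $k_0$, and $\|\varphi\|\leq C\|\Pi V\phi_l\|=o(1)$. It contributes
$$\frac1{2\pi}\sum_{\sigma_m>L/2}\int|\hat\varphi_m(\xi)|^2\sum_{k_0}\frac1{(\xi^2\mp2k_0\xi+\sigma_m^2+1)^2+4k_0^2}\,d\xi,$$
where $\hat\varphi_m$ is the Fourier transform of the $m$th mode. If $|\xi|\leq L/32$, the bracket is at least $L^2/8$. Otherwise it runs through an arithmetic progression with step at least $L/16$. In both cases the inner sum is $O(L^{-2})$, so the total is $o(L^{-2})$.
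\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cutoff}(i)]
The resonances with $\Im k>1$ contribute $c_{V,\mce}r+o(r)$. Any other counted resonance with $L\leq\Re k\leq2L$ has $\Im k\geq\epsilon L^{-3}/C$. By Lemma \ref{l:widths} there are $o(L)$ of these. Sum dyadically, and use the symmetry $k\mapsto-\bar k$.
\end{proof}

For (ii), we index the modes of $[0,\pi]$ by $m\geq0$. Thus $\phi_0=\pi^{-1/2}$, $\phi_m=(2/\pi)^{1/2}\cos my$, and $r_{j_0}=-k$. Fix a smooth $V_0(x)\leq0$ with support $[-b,b]$. Let $\lambda<0$ and $\psi>0$ be the ground state energy and normalized ground state of $-\partial_x^2+V_0$. Fix a real $\chi\in C_c^\infty(-b,b)$ with $\int\chi\psi=1$. For an integer $Q$ put
$$I_L=Q\mathbb Z\cap[L,3L/2],\qquad W_L=L^{-1/2}\chi(x)\sum_{n\in I_L}\varepsilon_n\cos nx\cos ny.$$
The $\varepsilon_n$ are the Rudin--Shapiro signs \cite{Ru}, for which $|\sum_{n\in I_L}\varepsilon_ne^{in\vartheta}|\leq CL^{1/2}$. Hence $\|W_L\|_\infty\leq C$.

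\begin{lemma}\label{l:golden}
There is a $Q$, depending only on $V_0$ and $\chi$, with the following property. Let $\eta>0$, and let $U-V_0$ be a finite real combination of the functions $\chi(x)\cos nx\cos ny$, $n\geq1$. If $L$ is large and $j\in I_L$, then $V=U+\eta W_L$ has a resonance $z_j$ on our sheet with
$$z_j=j^2+\lambda+O(L^{-1/2}),\qquad\Im z_j\geq\eta^2/(50L^2).$$
\end{lemma}
\begin{proof}
Let $|z-j^2-\lambda|<|\lambda|/2$. Put $k_m=(z-m^2)^{1/2}$, with $\Re k_m>0$ for $m<j$ and $\Im k_m>0$ for $m>j$. Then $|k_m|\geq L^{1/2}$. Define $\Gamma(z)$ on $L^2(X_b)$ as follows. It vanishes on mode $j$. On mode $m\neq j$ it has kernel $ie^{ik_m|x-x'|}/2k_m$, except that $k_0$ is replaced by $-k_0$. Then $\Gamma$ is holomorphic and $\|\Gamma\|=O(L^{-1/2})$. For $\Im z>0$ it is $R_0^\mce$ with mode $j$ removed.

\emph{Step 1: reduction to mode $j$.} Let $\tilde T_V=(I+V\Gamma)^{-1}V$, and let $t(z)$ be its compression to mode $j$. Since $\int_YV\phi_j^2=V_0$ for large $L$, we have $t(z)=V_0+O(L^{-1/2})$ on $L^2(\Real)$. So $-\partial_x^2+t(z)$ has a simple eigenvalue $\lambda+O(L^{-1/2})$, holomorphic in $z$. By Rouch\'e's theorem there are $z_j=j^2+\lambda+O(L^{-1/2})$ and $f$ with
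$$(-\partial_x^2+t(z_j))f=(z_j-j^2)f,\qquad\|f\|=1,\qquad\|f-\psi\|_{H^2}=O(L^{-1/2}).$$
Put $F=f\phi_j$. If $\Im z_j>0$, then $\tilde T_V(z_j)F$ is a nonzero element of the kernel of $I+VR_0^\mce$, so $z_j$ is a resonance on our sheet.

We have $\Im z_j=\Im\langle\tilde T_V(z_j)F,F\rangle$, and $\partial_z\tilde T_V=O(L^{-1/2})$ by Cauchy's estimate. Thus
\begin{equation}\label{eq:imz}
(1+O(L^{-1/2}))\Im z_j=\Im\langle h,F\rangle,\qquad h=\tilde T_V(\Re z_j)F.
\end{equation}
From now on $z=\Re z_j$. Put $u=(I+\Gamma V)^{-1}F$, so that $h=Vu$ and $F=u+\Gamma h$. Since $V$ is real,
\begin{equation}\label{eq:flux}
\Im\langle h,F\rangle=-\Im\langle\Gamma h,h\rangle=p_0(h)^2-\sum_{0<m<j}p_m(h)^2,
\end{equation}
where $p_m(h)^2=(|\hat h_m(k_m)|^2+|\hat h_m(-k_m)|^2)/4k_m$.

\emph{Step 2: the main part of $h$.} The seminorm $p=(\sum_{m<j}p_m^2)^{1/2}$ satisfies
$$p(\varphi)\leq CL^{-1/4}\|\varphi\|,\qquad p(\varphi)\leq CL^{-5/4}\|\partial_x^2\varphi\|_{L^2(X)}$$
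for $\varphi$ supported in $X_b$. As in \eqref{eq:diff},
$$h=\tilde T_UF+\eta(I+U\Gamma)^{-1}W_Lu.$$
On each mode $\Gamma$ is a convolution, and $U$ is smooth. So $U\Gamma$ has norm $O(L^{-1/2})$ on the functions in $H^2(\Real;L^2(Y))$ supported in $X_b$. Hence $\tilde T_UF$ is bounded in this space, and $p(\tilde T_UF)=O(L^{-5/4})$.

One integration by parts gives $\Gamma UF=O(L^{-1})$. Also $\Gamma W_LF=O(L^{-1})$, because $W_LF$ has only modes $m\leq L/2$ and $m\geq2L$, for which $|k_m|\geq L/2$. It follows that $u=F+O(L^{-1})$ and $(I+U\Gamma)^{-1}W_Lu=W_LF+O(L^{-1})$. Thus
\begin{equation}\label{eq:mainpart}
p(h-\eta W_LF)=O(L^{-5/4}).
\end{equation}

\emph{Step 3: the widths.} Mode $0$ of $W_LF$ is $\varepsilon_j(2L)^{-1/2}\chi f\cos jx$, and $k_0=j+O(L^{-1})$. Therefore, for large $L$,
$$p_0(W_LF)^2=\frac{1+o(1)}{16jL}\geq\frac1{25L^2}.$$
The other modes below $j$ have $m=|n-j|\in Q\mathbb N$ with $n\in I_L$, and each such $n$ contributes $\frac12\varepsilon_nL^{-1/2}\chi f\cos nx$. Since $n^2-k_m^2=2n(n-j)+O(1)$, we have $|n\pm k_m|\geq m/2$. Moreover $|\widehat{\chi f}(\xi)|\leq C_2/|\xi|$, with $C_2$ depending only on $V_0$ and $\chi$. Hence
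$$\sum_{0<m<j}p_m(W_LF)^2\leq CC_2^2L^{-2}\sum_{m\in Q\mathbb N}m^{-2}\leq\frac1{100L^2}$$
for a suitable $Q$. Now combine \eqref{eq:imz}, \eqref{eq:flux} and \eqref{eq:mainpart}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cutoff}(ii)]
We take $V=V_0+\sum_{n\geq1}\eta_nW_{L_n}$, with $\eta_n\le2^{-n}$ and $L_n\to\infty$ chosen inductively. Given $\eta_n$, take $L_n$ so large that Lemma \ref{l:golden} applies with $U$ the previous partial sum, and that $t^3\alpha(t)<\eta_n^2/200$ for $t>L_n/2$. The new partial sum has at least $\#I_{L_n}\geq L_n/2Q-1$ resonances in the open set
$$\big\{\Re k>0,\quad L_n/2<|k|<2L_n,\quad\eta_n^2|k|^{-3}/200<\Im k<1\big\}.$$
There $D$ depends continuously on the real potential in $L^\infty$, locally uniformly in $k$. By Hurwitz's theorem these resonances persist if the later $\eta$'s are small enough.

The resulting $V$ is continuous and equals $V_0$ near $x=\pm b$. So $c_{V,\mce}=4b/\pi$ by Theorem \ref{thm:main}(ii), while
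$$n_V(2L_n,\alpha)\geq n_V(2L_n,1)+L_n/2Q-O(1).\qedhere$$
\end{proof}

\section{Results for half-cylinders}\label{s:half}

Now consider $[0,\infty)\times Y$, with a Neumann or Dirichlet condition at $x=0$. Let $b$ be the least number with $\supp V\subset[0,b]\times Y$. By \cite[Theorem 5.1]{Ch04}, \eqref{eq:old} holds with $c_{V,\mce}\leq2bN/\pi$.

\begin{thm}
Fix $Y$ and a nonphysical sheet.
\begin{enumerate}
\item[(i)] As $V$ ranges over the nonzero real potentials, the sets $\{g\neq0:c_{gV,\mce}<2bN/\pi\}$ are exactly the subsets of $\Real\setminus\{0\}$ with at most $N$ elements. The set is empty if $V$ has one sign near $x=b$.
\item[(ii)] If $N=1$, $V$ is complex and $\gamma_+>1$, then $c_{V,\mce}=2b/\pi$. Every value in $[0,2b/\pi)$ is taken by a real potential with $\gamma_+=1$.
\item[(iii)] For real $V$, the asymptotics hold with $\alpha(t)=\epsilon t^{-3}$ for every $\epsilon>0$.
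\end{enumerate}
\end{thm}
\begin{proof}
Extend $V$ evenly, so that $M^{+-}=M^{-+}$ and $M^{--}=M^{++}$. The Neumann and Dirichlet problems are the restrictions to even and odd functions. Their resonances are the zeros of the two factors
$$D_\pm=\det\big(I-(2K)^{-1}(M^{-+}\pm M^{++})\big)$$
of $D$. The proof of Lemma \ref{l:count} shows that $c_{V,\mce}=2bN/\pi$ if and only if $\delta_+=0$, and that $\pi c_{V,\mce}=\max(0,2b-\delta_+)$ when $N=1$. Parts (i) and (ii) follow from the results on $\delta_+$ in Sections \ref{s:main} and \ref{s:one}. Part (iii) follows from Lemma \ref{l:widths}, since the zeros of $D_\pm$ are zeros of $D$.
\end{proof}

\end{document}
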